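\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Algebraic Montgomery-Yang Problem]{Algebraic Montgomery-Yang Problem: short proofs in the non-rational case and the del Pezzo case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Koll\'ar's algebraic Montgomery-Yang problem asks whether a
projective surface $S$ with quotient singularities, $b_2(S)=1$ and
simply-connected smooth locus $S^0$ can have more than $3$ singular
points. Assuming only that $H_1(S^0,\mathbb{Z})=0$, Hwang and Keum
showed that it cannot if the singularities are cyclic and either
$S$ is not rational or $-K_S$ is ample. We give short proofs of
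both theorems, with no enumeration of singularity types. The first
comes from one inequality for the canonical divisor of the minimal
model. The second comes from the Riemann-Roch formula for
$1$-forms twisted by a generator of the divisor class group.
\end{abstract}

\maketitle

\section{Introduction}

A smooth circle action is called pseudofree if it has no fixed
point and all but finitely many of its orbits are free. On
$\mathbb{S}^3$ the number of non-free orbits is at most two
\cite{Sei}, whereas on homotopy $7$-spheres it can be arbitrarily
large \cite{MY}. The dimension in between is the subject of the
following conjecture.

\begin{conjecture}[\cite{FS87}] (Montgomery-Yang Problem)\\
{\it No pseudofree circle action on $\mathbb{S}^5$ has more than
$3$ non-free orbits.}
\end{conjecture}

The orbit space of such an action is a $4$-dimensional orbifold
with the Betti numbers of $\mathbb{CP}^2$ and with
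simply-connected smooth locus. A normal projective surface with
these Betti numbers is called a \emph{$\mathbb{Q}$-homology
projective plane}, and Koll\'ar proposed the corresponding
statement for such surfaces.

\begin{conjecture}[\cite{Kol08}]\label{amy} (Algebraic Montgomery-Yang Problem)\\
{\it A $\mathbb{Q}$-homology projective plane $S$ with quotient
singularities whose smooth locus $S^0$ is simply-connected has no
more than $3$ singular points.}
\end{conjecture}

Hwang and Keum settled the case where some singularity is not
cyclic \cite{HK2}. For cyclic singularities they obtained the next
two results (\cite{HK}, Theorems 1.4 and 1.6, published in
\cite{HK3} and \cite{HK4}). The purpose of this paper is to give a
short proof of each.

\begin{theorem}\label{main}
A non-rational $\mathbb{Q}$-homology projective plane $S$ with
cyclic singularities and with $H_1(S^0,\mathbb{Z})=0$ has at most
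$3$ singular points.
\end{theorem}

\begin{theorem}\label{dpmain}
A $\mathbb{Q}$-homology projective plane $S$ with cyclic
singularities, with $H_1(S^0,\mathbb{Z})=0$ and with $-K_S$ ample
has at most $3$ singular points.
\end{theorem}

\begin{remark}
(1) The proofs in \cite{HK} begin by listing the possible orders
of four singular points. This leaves an infinite family and $1092$
further singularity types, the latter reduced to $24$ by computer.
They are then excluded through a study of $(-1)$-curves, which
uses continued fractions, the classification of
$\mathbb{Q}$-homology projective planes with $5$ singular points
\cite{HK1} and, for Theorem \ref{dpmain}, the theory of minimal
curves of Zhang, Gurjar-Zhang and Belousov. Classification results
for log del Pezzo surfaces of rank one have since been obtained in
\cite{La} and \cite{BH}. None of this is needed here.

(2) Conjecture \ref{amy} was recently proved by Jo, Park and Park
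\cite{JPP2}, continuing \cite{JPP1}. They treat ample $K_S$ by
Donaldson's diagonalization theorem, spin$^c$ structures on lens
spaces and an analysis of lattice embeddings, and they quote
Theorem \ref{dpmain} for ample $-K_S$. We do not use their work,
and we do not reprove the case of rational $S$ with $K_S$ ample.
\end{remark}

Here is an outline of the proof of Theorem \ref{main}. On the
minimal resolution of $S$, let $P$ be the pull-back of the
canonical divisor of the minimal model. Each singular point whose
exceptional divisor has positive intersection with $P$ contributes
at least $\frac13$ to $K_S^2$ (Proposition \ref{nef}). If there
are $4$ or more singular points, the orbifold
Bogomolov-Miyaoka-Yau inequality leaves room for only one such
point. The degree of $P$ is then divisible by the orders of all
the others, which makes $K_S^2$ too large. The divisor $P$ already
occurs in \cite{HK}, Lemma 4.3, where it serves to find a
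$(-1)$-curve of small degree. Volume estimates of a similar kind
can be found in \cite{Liu}, Section 2.

For Theorem \ref{dpmain}, let $H$ be the ample generator of the
divisor class group, and let $n$ be the number of singular points.
The Euler characteristic of the sheaf of $1$-forms twisted by $H$
turns out to be
$$h^0(H)+h^0(K_S+H)+n-3.$$
So $n\ge 4$ forces non-zero twisted $1$-forms to exist. We show
that one of them defines a derivation of negative degree of the
section ring of $H$. Such a derivation gives a ruling of an open
subset of $S^0$ by affine lines, and the fibres of this ruling
show that $n\le 3$.

The index computation is analogous to that of Fintushel and Stern
\cite{FS85} in gauge theory, where the term $n-3$ also appears.
Passing from twisted vector fields to derivations of negative
degree is an idea from Wahl's characterization of projective space
\cite{Wa}. Lemmas \ref{class}, \ref{cyl} and \ref{three} are known;
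we indicate their sources and include proofs. Beyond the standard
theory of surfaces, we rely only on the four general theorems
stated in 2.1.

\medskip
All varieties are defined over $\mathbb{C}$.

\bigskip {\bf Notation}

\bigskip\noindent
$\bullet$ $f:S'\to S$: the minimal resolution, with reduced
exceptional divisor $\mathcal{F}$.\\
$\bullet$ $n$: the number of singular points of $S$.\\
$\bullet$ $G_p$: the local fundamental group of a singular point
$p$.\\
$\bullet$ $q_p:=|G_p|$ and $N:=\prod_p q_p$.\\
$\bullet$ $R_p$: the lattice spanned by the components of
$f^{-1}(p)$, and $R:=\oplus_p R_p$.\\
$\bullet$ $Cl(S)$: the group of Weil divisors modulo linear
equivalence $\sim$.\\
$\bullet$ $h^0(D):=\dim H^0(S,\mathcal{O}_S(D))$ for a Weil
divisor $D$.

\section{Algebraic surfaces with quotient singularities}

\subsection{} In this subsection $S$ is any normal projective
surface with quotient singularities. Near a singular point $p$ it
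has a chart $\mathbb{C}^2/G_p$, where $G_p\subset
GL_2(\mathbb{C})$ acts freely away from the origin. Every Weil
divisor on $S$ is $\mathbb{Q}$-Cartier, the lattices $R_p$ are
negative definite, and
$$f^*K_S=K_{S'}+\sum_p\mathcal{D}_p$$
for effective $\mathbb{Q}$-divisors $\mathcal{D}_p$ supported on
$f^{-1}(p)$. Put
$$e_{orb}(S):=e(S)-\sum_p\Big(1-\frac1{q_p}\Big).$$
The first of the following theorems is used for Theorem
\ref{main}, and the other three for Theorem \ref{dpmain}.

\begin{theorem}[\cite{Mi}, \cite{KNS}, \cite{Me}]\label{bmy}
If $K_S$ is nef, then $K_S^2\le 3e_{orb}(S)$.
\end{theorem}

An orbifold vector bundle $V$ on $S$ is a vector bundle on $S^0$
together with a $G_p$-equivariant extension over each chart. Its
invariant sections form a reflexive sheaf on $S$, whose Euler
characteristic we denote by $\chi(V)$. Let $V_p$ and $T_p^*$ be
the representations of $G_p$ on the fibre of $V$ and on the
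cotangent space at the origin of the chart.

\begin{theorem}[\cite{Ka}, \cite{Sa}]\label{rr}
For an orbifold vector bundle $V$ on $S$,
$$\chi(V)=\int_S {\rm ch}(V)\,{\rm td}(T_S)+\sum_p\frac1{q_p}
\sum_{1\ne g\in G_p}\frac{{\rm tr}(g\,|\,V_p)}{\det(1-g\,|\,T_p^*)}.$$
Here the characteristic classes are taken in the orbifold sense,
and $\int_S c_2(T_S)=e_{orb}(S)$.
\end{theorem}

\begin{theorem}[\cite{KMM}, Theorem 1-2-5]\label{kv}
If $D$ is a Weil divisor such that $D-K_S$ is ample, then
$H^i(S,\mathcal{O}_S(D))=0$ for $i>0$.
\end{theorem}

\begin{theorem}[\cite{St}, Section 1]\label{ext}
Every regular $1$-form on $S^0$ extends to a regular $1$-form on
$S'$.
\end{theorem}

\subsection{} The hypothesis on $H_1$ enters only through the next
lemma (cf. \cite{HK}, Lemma 3.6).

\begin{lemma}\label{class}
Suppose that $S$ is a $\mathbb{Q}$-homology projective plane with
cyclic singularities and that $H_1(S^0,\mathbb{Z})=0$. Then
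\begin{enumerate}
\item $q(S')=p_g(S')=0$, and $Pic(S')=H^2(S',\mathbb{Z})$ is
torsion free,
\item $Cl(S)=\mathbb{Z}H$ for an ample Weil divisor $H$, and
$H^2\ge 1/N$,
\item the orders $q_p$ are pairwise relatively prime,
\item if a divisor $P$ on $S'$ is orthogonal to $R_p$ and
$f_*P\sim mH$, then $q_p$ divides $m$. In particular, $H$ is not
Cartier at any singular point.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H_1(S',\mathbb{Z})$ is a quotient of
$H_1(S^0,\mathbb{Z})$, hence is zero. Since $b_2(S)=1$, the space
$H^2(S',\mathbb{Q})$ is spanned by $R$ and the pull-back of an
ample divisor, so $p_g(S')=0$. This gives (1).

By duality $H^3(S',\mathcal{F};\mathbb{Z})\cong
H_1(S^0,\mathbb{Z})=0$. Thus the restriction map
$$Pic(S')\longrightarrow H^2(\mathcal{F},\mathbb{Z})=R^*:={\rm Hom}(R,\mathbb{Z})$$
is surjective. In other words, if $A_1,A_2,\ldots$ are the
exceptional curves, there are divisors $M_i$ with
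$M_iA_j=\delta_{ij}$. Intersecting with the $M_i$ shows that a
rational combination of the $A_j$ lying in $Pic(S')$ has integral
coefficients. So $Cl(S)=Pic(S')/R$ is free of rank one. Let $H$ be
its ample generator. As $NH$ is Cartier, $NH^2$ is a positive
integer, and (2) follows.

Finally, $H$ maps to a generator of $R^*/R=\oplus_p R_p^*/R_p$,
and $R_p^*/R_p$ has order $q_p$. This gives (3). It also gives
(4), since $P$ maps to zero in $R_p^*/R_p$.
\end{proof}

\section{Nef divisors on the minimal resolution}

\begin{proposition}\label{nef}
Let $S$ be a normal projective surface with quotient
singularities, $P$ a nef integral divisor on $S'$, and
$\bar P:=f_*P$. Let $s$ be the number of singular points $p$ such
that $P$ is not orthogonal to $R_p$. Then
$$K_S\bar P+2\bar P^2\ \ge\ K_{S'}P+2P^2+s.$$
\end{proposition}

\begin{proof}
Write $P=f^*\bar P+\sum_p Z_p$ with $Z_p\in R_p\otimes\mathbb{Q}$.
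Then
$$K_S\bar P+2\bar P^2=K_{S'}P+2P^2+\sum_p\big(P\mathcal{D}_p-2Z_p^2\big),$$
and every term of the last sum is non-negative. Suppose that
$PA\ge1$ for a component $A$ of $f^{-1}(p)$, and put $a:=-A^2$.
Since $\mathcal{D}_p$ is effective and $\mathcal{D}_pA=2-a$ by
adjunction, the coefficient of $A$ in $\mathcal{D}_p$ is at least
$1-\frac2a$. As $P$ is nef, we get
$$P\mathcal{D}_p\ge 1-\frac2a.$$
On the other hand, the Cauchy-Schwarz inequality gives
$$-Z_p^2\ge\frac{(Z_pA)^2}{a}=\frac{(PA)^2}{a}\ge\frac1a.$$
Hence $P\mathcal{D}_p-2Z_p^2\ge1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $S$ be as in Theorem \ref{main}, and let $H$ be as in Lemma
\ref{class}. The surface $S'$ is not rational and $q(S')=0$, so it
is not ruled. Hence there is a birational morphism $g:S'\to
S_{min}$ onto a smooth surface with nef canonical divisor. Put
$$P:=g^*K_{S_{min}},\qquad \bar P:=f_*P\sim mH,$$
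and let $s$ be as in Proposition \ref{nef}. The divisor $P$ is
nef, $K_{S'}-P$ is effective, and $K_{S'}P=P^2$.

\medskip
{\bf Step 1.} $K_S$ is ample, $m>0$, $K_S^2\ge\bar P^2$, and
$3K_S^2\ge 3P^2+s>0$.

\begin{proof}
If $P$ were numerically trivial, then $P\sim0$ by Lemma
\ref{class}(1), and $K_{S'}$ would be effective, contrary to
$p_g(S')=0$. So $\bar PH=P.f^*H>0$ by the Hodge index theorem,
i.e., $m>0$. Since $K_S-\bar P$ is effective, $K_S\sim kH$ with
$k\ge m$. Thus $K_S$ is ample and $K_S^2\ge K_S\bar P\ge\bar P^2$.
By Proposition \ref{nef},
$$3K_S^2\ge K_S\bar P+2\bar P^2\ge 3P^2+s.$$
If $s=0$, then $P=f^*\bar P$ and $P^2=\bar P^2>0$. So $3P^2+s>0$
in any case.
\end{proof}

Suppose now that $n\ge4$, and let $q$ be the largest of the orders
$q_p$. By Lemma \ref{class}(3), the three smallest orders are at
least $2$, $3$, $5$ respectively, and $q\ge7$. Therefore $N\ge30q$
and $e_{orb}(S)\le\frac1{30}+\frac1q$. Theorem \ref{bmy} gives
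\begin{equation}\label{small}
K_S^2\le\frac1{10}+\frac3q<\frac23.
\end{equation}

\medskip
{\bf Step 2.} $s=1$ and $q\le12$.

\begin{proof}
By Step 1 and \eqref{small}, $0<3P^2+s<2$. As $P^2$ and $s$ are
non-negative integers, $s=1$. Then $K_S^2\ge\frac13$ by Step 1,
and \eqref{small} gives $q\le\frac{90}7$.
\end{proof}

\medskip
{\bf Step 3.} $K_S^2>2$.

\begin{proof}
Let $p$ be the only singular point for which $P$ is not orthogonal
to $R_p$. By Lemma \ref{class}(3) and (4), $N/q_p$ divides $m$. By
Step 1 and Lemma \ref{class}(2),
\[
K_S^2\ge m^2H^2\ge\frac{N}{q_p^2}\ge\frac{30}{q}>2.\qedhere
\]
\end{proof}

Step 3 contradicts \eqref{small}, and Theorem \ref{main} is
proved.

\section{Log del Pezzo surfaces of rank one}

In this section $S$ is as in Theorem \ref{dpmain} and $H$ is as in
Lemma \ref{class}, so that
$$-K_S\sim rH\quad\text{for an integer } r\ge1.$$
For $m\in\mathbb{Z}$, let $\Omega(m)$ be the reflexive sheaf on
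$S$ which extends $\Omega^1_{S^0}(mH)$. Its global sections are
those of $\Omega^1_{S^0}(mH)$.

\begin{proposition}\label{count}
$h^0(\Omega(1))+h^0(\Omega(-1))\ \ge\ h^0(H)+h^0(K_S+H)+n-3.$
\end{proposition}

\begin{proof}
Regard $\mathcal{O}(H)$ as an orbifold line bundle. The group
$G_p$ acts on its fibre by a character $\lambda_p$, which is
non-trivial because $H$ is not Cartier at $p$. We apply Theorem
\ref{rr} to the virtual orbifold bundle
$$V=\mathcal{O}(H)\otimes(\mathcal{O}-\Omega^1+\Omega^2).$$
If $x_1,x_2$ are the Chern roots of $T_S$, then
$${\rm ch}(V)=e^H(1-e^{-x_1})(1-e^{-x_2})=c_2(T_S),$$
so the integral equals $e_{orb}(S)$. Likewise
$${\rm tr}(g\,|\,V_p)=\lambda_p(g)\det(1-g\,|\,T_p^*),$$
so the contribution of $p$ is
$\frac1{q_p}\sum_{g\ne1}\lambda_p(g)=-\frac1{q_p}$. Hence
$$\chi(\mathcal{O}_S(H))-\chi(\Omega(1))+\chi(\mathcal{O}_S(K_S+H))
=e_{orb}(S)-\sum_p\frac1{q_p}=3-n.$$
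Since $H-K_S$ and $H$ are ample, Theorem \ref{kv} turns this into
$$\chi(\Omega(1))=h^0(H)+h^0(K_S+H)+n-3.$$
By Serre duality, $H^2(S,\Omega(1))$ is dual to
${\rm Hom}(\Omega(1),\mathcal{O}_S(K_S))$. This space is
$H^0(S,\Omega(-1))$, because
$T_{S^0}\otimes\Omega^2_{S^0}\cong\Omega^1_{S^0}$. Therefore
$\chi(\Omega(1))\le h^0(\Omega(1))+h^0(\Omega(-1))$.
\end{proof}

Next we consider the section ring
$$\Gamma:=\bigoplus_{d\in\mathbb{Z}}H^0(S,\mathcal{O}_S(dH)).$$
As $H$ is ample, $\Gamma$ is a finitely generated domain of
dimension $3$, with $\Gamma_0=\mathbb{C}$, $\Gamma_d=0$ for $d<0$,
and ${\rm Proj}\,\Gamma=S$.

\begin{lemma}\label{der}
If $H^0(S,\Omega(m))\ne0$, then $\Gamma$ has a non-zero
$\mathbb{C}$-derivation which is homogeneous of degree $m-r$.
\end{lemma}

\begin{proof}
By Theorem \ref{ext} and $q(S')=0$, we have $m\ne0$. Let
$$Y:={\rm Spec}_{S^0}\bigoplus_{d\in\mathbb{Z}}\mathcal{O}_{S^0}(dH).$$
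This $\mathbb{C}^*$-bundle over $S^0$ is an open subset of
${\rm Spec}\,\Gamma$, and its ring of regular functions is
$\Gamma$. A local generator $t$ of $\mathcal{O}_{S^0}(H)$ is a
fibre coordinate on $Y$, of degree $1$.

A non-zero section of $\Omega(m)$, written locally as
$\alpha\otimes t^m$, defines a $1$-form $\omega=t^m\alpha$ of
degree $m$ on $Y$. Since $m\neq 0$,
$$d\omega=mt^{m-1}dt\wedge\alpha+t^md\alpha\ne0.$$
A nowhere vanishing section of $\Omega^2_{S^0}(rH)$, written
locally as $\sigma\otimes t^r$, defines a nowhere vanishing
$3$-form $\nu=t^r\sigma\wedge\frac{dt}{t}$ of degree $r$ on $Y$.
Neither $\omega$ nor $\nu$ depends on the choice of $t$. The formula
$$da\wedge d\omega=(\partial a)\,\nu\qquad(a\in\Gamma)$$
now defines a derivation $\partial$ of $\Gamma$ of degree $m-r$.
It is non-zero, because the forms $da$ span the cotangent spaces
of $Y$.
\end{proof}

A \emph{cylinder} is a Zariski open subset isomorphic to
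$Z\times\mathbb{A}^1$ for a smooth curve $Z$. The next lemma is a
special case of a theorem of Kishimoto, Prokhorov and Zaidenberg
\cite{KPZ}.

\begin{lemma}\label{cyl}
If $\Gamma$ has a non-zero homogeneous $\mathbb{C}$-derivation
$\partial$ of negative degree, then $S^0$ contains a cylinder.
\end{lemma}

\begin{proof}
Having negative degree, $\partial$ is locally nilpotent. So there
is a homogeneous $a\in\Gamma$ with $\partial a\ne0$ and
$\partial^2a=0$. Let $W$ be the set of non-zero homogeneous
elements of $\ker\partial$. Then $\partial$ extends to a locally
nilpotent derivation of $W^{-1}\Gamma$ with kernel
$\Lambda:=W^{-1}\ker\partial$, and $y:=a/\partial a$ satisfies
$\partial y=1$. By Taylor's formula, $W^{-1}\Gamma$ is the
polynomial ring $\Lambda[y]$. As $\dim\Gamma=3$, it follows that
$W$ contains elements of positive degree.

All non-zero homogeneous elements of $\Lambda$ are units. Thus
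$\Lambda_0$ is a field, each $\Lambda_d$ has dimension at most one
over it, and the integers $i$ with $\Lambda_{-i\deg y}\ne0$ form a
subgroup $c\mathbb{Z}$ with $c>0$. Choose
$0\ne b\in\Lambda_{-c\deg y}$ and put $x:=by^c$. Then
$$(W^{-1}\Gamma)_0=\bigoplus_{i\ge0}\Lambda_{-i\deg y}\,y^i=\Lambda_0[x].$$

The left side is the union of the coordinate rings of the affine
open sets $S_w:=\{w\ne0\}$, where $w\in W$ has positive degree.
Take $w$ with $x\in\mathcal{O}(S_w)$, and write a finite set of
generators of $\mathcal{O}(S_w)$ as polynomials in $x$ over
$\Lambda_0$. Multiply $w$ by the denominators of their
coefficients. This changes $\mathcal{O}(S_w)$ by inverting an
element of $\Lambda_0$, and afterwards
$$\mathcal{O}(S_w)=B[x],\qquad B:=\mathcal{O}(S_w)\cap\Lambda_0.$$
So $S_w\cong Z\times\mathbb{A}^1$ with $Z={\rm Spec}\,B$. The
curve $Z$ is normal since $S$ is, hence $S_w\subset S^0$.
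\end{proof}

The last lemma belongs to the theory of affine rulings (cf.
\cite{DR}).

\begin{lemma}\label{three}
If $S^0$ contains a cylinder $U\cong Z\times\mathbb{A}^1$, then
$n\le3$.
\end{lemma}

\begin{proof}
Let $\bar Z$ be the smooth completion of $Z$. Among the
resolutions $X\to S$ which are isomorphisms over $U$ and on which
$U\to Z$ extends to a morphism $\varphi:X\to\bar Z$, choose one
with the smallest Picard number $\rho(X)$. Let $\mathcal{E}$ be
the reduced exceptional divisor of $X\to S$. By minimality, no
$(-1)$-curve of $\mathcal{E}$ lies in a fibre of $\varphi$.

A general fibre of $\varphi$ is a $\mathbb{P}^1$ with exactly one
point outside $U$. So $X\setminus U$ has exactly one horizontal
component $\Sigma$, and $\Sigma$ is a section. It belongs to
$\mathcal{E}$, for otherwise a general fibre would give a curve of
self-intersection $0$ on $S$, which is impossible as $b_2(S)=1$.
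The other components of $\mathcal{E}$ lie in fibres. Writing $\#$
for the number of irreducible components, we have
$$1+\#\mathcal{E}=\rho(X)=2+\sum_{\Phi}(\#\Phi-1),$$
where $\Phi$ runs over the fibres. Since $\mathcal{E}$ is negative
definite, it contains no whole fibre. Hence every fibre has exactly
one component outside $\mathcal{E}$.

Let $\Phi$ be a reducible fibre, and $E$ its component outside
$\mathcal{E}$. The other components are smooth rational curves of
self-intersection at most $-2$, so $E$ is the only $(-1)$-curve in
$\Phi$. If $\mu$ is its multiplicity, then $-2=K_X\Phi\ge-\mu$.
Thus $\mu\ge2$, and $\Sigma$ meets $\Phi$ in a component of
$\mathcal{E}$. Contracting $E$ yields again a fibre of a
$\mathbb{P}^1$-fibration on a smooth surface, and such a fibre has
normal crossings. So $E$ meets at most two other components of
$\Phi$. It follows that $\Phi_{red}-E$ has at most two connected
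components, one of which meets $\Sigma$.

Let $\ell$ be the number of reducible fibres. We have shown that
$\mathcal{E}$ has at most $\ell+1$ connected components, whence
$n\le\ell+1$, and that $\Sigma$ meets $\ell$ other components of
$\mathcal{E}$. It remains to see that $\ell\le2$.

If $X=S'$, this holds because the singularities are cyclic, so
that $\mathcal{E}=\mathcal{F}$ is a disjoint union of chains.
Otherwise $X\to S'$ is a sequence of blowups. The exceptional
curve of the last one is a $(-1)$-curve of $\mathcal{E}$, hence is
$\Sigma$. Before this blowup the exceptional divisor over $S$ has
normal crossings, so at most two of its components pass through
the centre. Again $\ell\le2$.
\end{proof}

\section{Proof of Theorem \ref{dpmain}}

We keep the notation of Section 5, and suppose that $n\ge4$.

\medskip
{\bf Step 1.} $H^0(S,\Omega(m))=0$ for all $m<r$, and in
particular for all $m\le0$.

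\begin{proof}
Otherwise Lemmas \ref{der}, \ref{cyl} and \ref{three} give
$n\le3$.
\end{proof}

\medskip
{\bf Step 2.} $r=1$ and $h^0(\Omega(1))\ge h^0(H)+2$.

\begin{proof}
By Step 1, $h^0(\Omega(-1))=0$. So Proposition \ref{count} gives
$$h^0(\Omega(1))\ge h^0(H)+h^0(K_S+H)+1>0.$$
By Step 1 again, $r=1$. Then $K_S+H\sim0$ and $h^0(K_S+H)=1$.
\end{proof}

\medskip
{\bf Step 3.} $h^0(\Omega(1))\le h^0(H)+1$.

\begin{proof}
Fix a non-zero section $\omega$ of $\Omega(1)$. If $\omega$
vanished along a curve $C\sim dH$, then $d\ge1$ and $\omega$ would
be a non-zero section of $\Omega(1-d)$, contrary to Step 1. So
$\omega$ has only finitely many zeros on $S^0$. Since
$K_S+2H\sim H$, we have a linear map
$$H^0(S,\Omega(1))\longrightarrow H^0(S,\mathcal{O}_S(H)),\qquad
\eta\longmapsto\omega\wedge\eta.$$
An element of its kernel has the form $\psi\omega$ for a rational
function $\psi$. As $\omega$ vanishes along no curve, $\psi$ has
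no polar divisor, and is therefore constant. Thus the kernel is
one-dimensional.
\end{proof}

Steps 2 and 3 contradict each other, and Theorem \ref{dpmain} is
proved.

\begin{thebibliography}{KMM}

\bibitem[BH]{BH} G. Belousov and D. Hwang, \textit{Del Pezzo surfaces with four log terminal singularities}, arXiv:2411.01957.

\bibitem[DR]{DR} D. Daigle and P. Russell, \textit{Affine rulings of normal rational surfaces}, Osaka J. Math. \textbf{38} (2001), 37-100.

\bibitem[FS85]{FS85} R. Fintushel and R. Stern, \textit{Pseudofree orbifolds}, Ann. of Math. (2) \textbf{122} (1985), 335-364.

\bibitem[FS87]{FS87} R. Fintushel and R. Stern, \textit{O(2) actions on the 5-sphere}, Invent. Math. \textbf{87} (1987), 457-476.

\bibitem[HK]{HK} D. Hwang and J. Keum, \textit{Algebraic Montgomery-Yang Problem: the non-rational case and the del Pezzo case}, arXiv:0906.0633.

\bibitem[HK1]{HK1} D. Hwang and J. Keum, \textit{The maximum number of singular points on rational homology projective planes}, J. Algebraic Geom. \textbf{20} (2011), 495-523.

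\bibitem[HK2]{HK2} D. Hwang and J. Keum, \textit{Algebraic Montgomery-Yang problem: the noncyclic case}, Math. Ann. \textbf{350} (2011), 721-754.

\bibitem[HK3]{HK3} D. Hwang and J. Keum, \textit{Algebraic Montgomery-Yang problem: the nonrational surface case}, Michigan Math. J. \textbf{62} (2013), 3-37.

\bibitem[HK4]{HK4} D. Hwang and J. Keum, \textit{Algebraic Montgomery-Yang problem: the log del Pezzo surface case}, J. Math. Soc. Japan \textbf{66} (2014), 1073-1089.

\bibitem[JPP1]{JPP1} W. Jo, J. Park, and K. Park, \textit{Algebraic Montgomery-Yang problem and smooth obstructions}, arXiv:2402.04569.

\bibitem[JPP2]{JPP2} W. Jo, J. Park, and K. Park, \textit{The algebraic Montgomery-Yang problem}, arXiv:2607.06686.

\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda, and K. Matsuki, \textit{Introduction to the minimal model problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 283-360.

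\bibitem[Ka]{Ka} T. Kawasaki, \textit{The Riemann-Roch theorem for complex V-manifolds}, Osaka J. Math. \textbf{16} (1979), 151-159.

\bibitem[KPZ]{KPZ} T. Kishimoto, Yu. Prokhorov, and M. Zaidenberg, \textit{$\mathbb{G}_a$-actions on affine cones}, Transform. Groups \textbf{18} (2013), 1137-1153; arXiv:1212.4249.

\bibitem[KNS]{KNS} R. Kobayashi, S. Nakamura, and F. Sakai, \textit{A numerical characterization of ball quotients for normal surfaces with branch loci}, Proc. Japan Acad. Ser. A Math. Sci. \textbf{65} (1989), 238-241.

\bibitem[Kol]{Kol08} J. Koll\'ar, \textit{Is there a topological Bogomolov-Miyaoka-Yau inequality?}, Pure Appl. Math. Q. \textbf{4} (2008), 203-236.

\bibitem[La]{La} J. Lacini, \textit{On rank one log del Pezzo surfaces in characteristic different from two and three}, arXiv:2005.14544.

\bibitem[Liu]{Liu} W. Liu, \textit{The minimal volume of log surfaces of general type with positive geometric genus}, arXiv:1706.03716.

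\bibitem[Me]{Me} G. Megyesi, \textit{Generalisation of the Bogomolov-Miyaoka-Yau inequality to singular surfaces}, Proc. London Math. Soc. (3) \textbf{78} (1999), 241-282.

\bibitem[Mi]{Mi} Y. Miyaoka, \textit{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984), 159-171.

\bibitem[MY]{MY} D. Montgomery and C. T. Yang, \textit{Differentiable pseudo-free circle actions on homotopy seven spheres}, Lecture Notes in Math. \textbf{298}, Springer, 1972, 41-101.

\bibitem[Sa]{Sa} I. Satake, \textit{The Gauss-Bonnet theorem for V-manifolds}, J. Math. Soc. Japan \textbf{9} (1957), 464-492.

\bibitem[Se]{Sei} H. Seifert, \textit{Topologie dreidimensionaler gefaserter R\"aume}, Acta Math. \textbf{60} (1933), 147-238.

\bibitem[St]{St} J. H. M. Steenbrink, \textit{Mixed Hodge structure on the vanishing cohomology}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 525-563.

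\bibitem[Wa]{Wa} J. Wahl, \textit{A cohomological characterization of $\mathbb{P}^n$}, Invent. Math. \textbf{72} (1983), 315-322.

\end{thebibliography}
\end{document}
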